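\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\G}{{\Gamma}}
\newcommand{\D}{{\Delta}}
\newcommand{\Om}{{\Omega}}
\newcommand{\g}{{\gamma}}
\newcommand{\la}{{\lambda}}
\newcommand{\tA}{{\widetilde A}}
\newcommand{\tN}{{\widetilde N}}
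\newcommand{\hW}{{\widehat W}}
\newcommand{\id}{{\bf 1}}
\newcommand{\PGL}{{\rm PGL}}

\begin{document}

\title[K-theory for groups acting on affine buildings]{Asymptotic K-theory for groups acting on affine buildings of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a group of type rotating automorphisms of a thick, locally finite affine building of dimension $n$, acting freely on the vertices with finitely many orbits, and let $\Omega$ be the boundary. We show that both K-groups of $C(\Omega)\rtimes\Gamma$ have rank $2^{n-1}\dim H_n(\Gamma;\mathbb Q)$, and that they are isomorphic if $n$ is even. For every prime $p>(n+1)/2$ their $p$-torsion is given by the Koszul complex of $n$ transition matrices. This range is optimal: at each smaller prime the formula fails for a lattice in a product of $n$ trees. In type $\widetilde A_2$ we also obtain a new bound for the order of the class of the identity.
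\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a nonarchimedean local field. A torsion free lattice $\G$ in $\PGL(n+1,\FF)$ acts freely on a building of type $\tA_n$, and it acts on the space $\Om$ of complete flags in $\FF^{n+1}$, which is the boundary of that building. The second action is recorded by the $C^*$-algebra $\cA(\G)=C(\Om)\rtimes\G$. The same definition makes sense for a group acting on any locally finite affine building.

For a tree, $\cA(\G)$ is a Cuntz-Krieger algebra \cite{sp}. For a building of type $\tA_2$, Robertson and Steger \cite[Theorem 2.1]{rs} proved that
\begin{equation}\label{RS}
K_0(\cA(\G))\cong K_1(\cA(\G))\cong\ZZ^{2r}\oplus T,
\end{equation}
where $\ZZ^r\oplus T$ is the cokernel of a matrix $(I-M_1,\ I-M_2)$ read off from the building. Robertson \cite{r1} later identified $r$ with the second Betti number of $\G$, provided that $\G$ is torsion free and transitive on vertices. There are parallel results for products of two trees \cite{kr,r2}. The question of what happens for $\tA_n$, $n\ge3$, is raised in \cite[Section 1]{r1}. The difficulty pointed out there is that the spectral sequence behind \eqref{RS} no longer has an evident limit.

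The spectral sequence in question was set up for all higher rank graphs by Evans \cite{ev}, and it has been applied to products of trees in \cite{mrv}. Its initial term is the homology of a groupoid \cite{fkps}, and Matui's HK conjecture \cite{ma} predicts that K-theory is the direct sum of these homology groups. The prediction is correct rationally \cite{dw,py} and for graphs of rank at most two \cite{fkps}. It is false for some other groupoids \cite{sc,de}; see \cite{ma2} for the present position.

This paper extends \eqref{RS} to affine buildings of every type and every dimension $n$. We determine the ranks of the K-groups, prove that $K_0\cong K_1$ when $n$ is even, and compute the torsion at all primes $p>(n+1)/2$ (Theorem \ref{main}). For $n=2$ no prime is excluded, and we recover \eqref{RS}, together with the value of $r$ for every group to which it applies.

One would like to remove the restriction on $p$. Theorem \ref{sharp} shows that this is impossible: the formula fails for every pair $(p,n)$ with $p\le(n+1)/2$. In particular the HK conjecture fails for a finite graph of rank three; we know of no earlier counterexample among higher rank graphs. Our examples act on products of trees. We do not decide whether the formula can fail for an irreducible building.

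The last section concerns the order of the class of the identity in type $\tA_2$. We prove the value conjectured in \cite{rs} under an arithmetic condition on the order of the building.

\section{Groups acting on affine buildings: statement of the main results}\label{statement}

Let $\Phi$ be a reduced root system of rank $n\ge1$, not necessarily irreducible, consisting of linear forms on a Euclidean space $E$. Denote its simple roots by $\alpha_1,\dots,\alpha_n$ and its Weyl group by $W_0$. The walls $\alpha=l$, where $\alpha\in\Phi$ and $l\in\ZZ$, cut $E$ into chambers, and the reflections in them generate the affine Weyl group $W$. Let $c_0$ be the chamber on which all positive roots take values in $[0,1]$, and let $S$ be the set of reflections in its walls.

Let $\la_1,\dots,\la_n$ be the basis of $E$ dual to the simple roots, and put
\[
P=\bigoplus_j\ZZ\la_j,\qquad P^+=\bigoplus_j\NN\la_j,\qquad C^+=\sum_j\RR_{\ge0}\la_j,\qquad\rho=\sum_j\la_j .
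\]
Write $t_\la$ for translation by $\la$. The extended affine Weyl group is $\hW=P\rtimes W_0=W\rtimes\Pi$, where $\Pi$ is the finite stabilizer of $c_0$. The length $|w|$ of $w\in\hW$ is the number of walls separating $c_0$ from $wc_0$. For $\la\in P^+$ we have $|t_\la|=\sum_{\alpha>0}\alpha(\la)$, which is additive in $\la$.

Throughout, $\cB$ is a thick, locally finite building modelled on this tessellation, with its complete system of apartments \cite{ab}. If $\Phi$ is reducible, the cells of $\cB$ are products of simplices. A \emph{chart} is a map $f_0\circ w:E\to\cB$, where $w\in\hW$ and $f_0$ is a type preserving isomorphism onto an apartment. An automorphism of $\cB$ is \emph{type rotating} if it takes charts to charts. A \emph{sector} is the image of $C^+$ under a chart. The \emph{boundary} $\Om$ is the compact, totally disconnected space of classes of sectors, two sectors being equivalent if they share a subsector.

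A \emph{marked chamber} is the restriction of a chart to $c_0$. Given marked chambers $a,b$, there is a unique $w=\delta(a,b)\in\hW$ such that $a=f|_{c_0}$ and $b=(f\circ w)|_{c_0}$ for some chart $f$. Clearly $\delta(b,a)=\delta(a,b)^{-1}$. We shall repeatedly use the following basic property of the Weyl distance \cite[Chapter 5]{ab}.
\begin{itemize}
\item[{\bf(F)}] Suppose that $|ww'|=|w|+|w'|$. Then $\delta(a,b)=ww'$ if and only if there is a marked chamber $c$ with $\delta(a,c)=w$ and $\delta(c,b)=w'$. Such a $c$ is unique.
\end{itemize}

Let $\G$ be a group of type rotating automorphisms of $\cB$ which acts freely on the vertices with finitely many orbits. It may have torsion. It acts freely on the marked chambers, and we take the finite set $A$ of orbits as alphabet. For $w\in\hW$ define an endomorphism $M_w$ of $\ZZ^A$ on the standard basis by
\[
M_w\,e_{\G a}=\sum_{\delta(a,b)=w}e_{\G b}.
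\]
By (F), $M_{ww'}=M_{w'}M_w$ whenever the lengths add. Hence the \emph{transition matrices} $M_j=M_{t_{\la_j}}$, $1\le j\le n$, commute. Let $\fH_k$ be the $k$th homology group of the Koszul complex $\bigwedge^*\ZZ^n\otimes\ZZ^A$, with differential
\[
e_{j_1}\wedge\dots\wedge e_{j_k}\otimes x\longmapsto\sum_{i=1}^k(-1)^{i-1}e_{j_1}\wedge\dots\wedge\widehat{e_{j_i}}\wedge\dots\wedge e_{j_k}\otimes(I-M_{j_i})x .
\]
Thus $\fH_0$ is the cokernel of $(I-M_1,\dots,I-M_n)$, and $\fH_n=\bigcap_j\ker(I-M_j)$ is free abelian. For an abelian group $H$ and a prime $p$, write $H_{(p)}=H\otimes\ZZ_{(p)}$.

\begin{theorem}\label{main}
Let $\cB$ and $\G$ be as above, let $\cA(\G)=C(\Om)\rtimes\G$, and put $\beta=\dim H_n(\G;\QQ)$.
\begin{enumerate}
\item[(a)] The groups $K_0(\cA(\G))$ and $K_1(\cA(\G))$ are finitely generated, and each has rank $2^{n-1}\beta$.
\item[(b)] For every prime $p$ with $n\le2p-2$,
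\begin{equation}\label{HK}
K_i(\cA(\G))_{(p)}\cong\bigoplus_{k\equiv i\ ({\rm mod}\ 2)}(\fH_k)_{(p)},\qquad i=0,1.
\end{equation}
\item[(c)] If $n$ is even, there is a finite group $T$ such that
\[
K_0(\cA(\G))\cong K_1(\cA(\G))\cong\ZZ^{2^{n-1}\beta}\oplus T .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
For every prime $p$ and every $n>2p-2$ there is a torsion free group $\G$ as above, acting on a product of $n$ regular trees, for which \eqref{HK} fails for at least one value of $i$.
\end{theorem}

\begin{remark}
If $n=2$ then (b) holds at every prime, so that $T$ is the torsion part of $\fH_0$. In type $\tA_2$ our matrices are the matrices $\check M_j$ of \cite[Corollary 6.2]{rs}. Theorem \ref{main} therefore contains \eqref{RS}.
\end{remark}

\begin{corollary}
Let $\G$ be a torsion free lattice in $\PGL(n+1,\FF)$ with $v$ orbits of vertices, and let $q$ be the order of the residue field. Then each K-group of $\cA(\G)$ has rank
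\[
2^{n-1}\Bigl(\frac v{n+1}\prod_{i=1}^n(q^i-1)-(-1)^n\Bigr).
\]
\end{corollary}

\begin{proof}
The Euler characteristic of $\G$ is $\frac v{n+1}\prod_{i=1}^n(1-q^i)$ \cite{se}. By the theorem of Garland and Casselman, $H_k(\G;\QQ)=0$ for $0<k<n$ \cite[Chapter XIII]{bw}. These two facts determine $\beta$.
\end{proof}

\section{The boundary algebra as a higher rank graph algebra}\label{graph}

This section adapts the construction of \cite{rs'} to general buildings. The same shift maps on sectors are studied from a spectral point of view in \cite{hkw}.

A \emph{marked sector} is the restriction $x$ of a chart to $C^+$. Put $x[w]=(x\circ w)|_{c_0}$ whenever $wc_0\subset C^+$, and abbreviate $x[t_\la]$ to $x[\la]$. For $\la\in P^+$ put $\sigma^\la x=x\circ t_\la$. Let $V$ be the set of special vertices, that is, of images of $0$ under charts. For $v\in V$ and $\omega\in\Om$ there is exactly one marked sector $x_{v,\omega}$ which is based at $v$ and represents $\omega$ \cite[Chapter 11]{ab}. The topology of $\Om$ is the weakest for which the maps $\omega\mapsto x_{v,\omega}[\la]$ are locally constant, and it does not depend on $v$. Two marked sectors $x,y$ represent the same point if and only if $\sigma^\la x=\sigma^\mu y$ for some $\la,\mu\in P^+$. In that case $\la-\mu$ is determined by $x$ and $y$.

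\begin{lemma}\label{sectors}
The map $x\mapsto(x[\la])_{\la\in P^+}$ is a bijection from the marked sectors onto the families $(a_\la)$ of marked chambers which satisfy $\delta(a_\la,a_{\la+\mu})=t_\mu$ for all $\la,\mu\in P^+$.
\end{lemma}

\begin{proof}
Take such a family. The chambers $a_{l\rho}$, $l\ge0$, have the same mutual Weyl distances as the chambers $t_{l\rho}c_0$. By \cite[Theorem 5.73]{ab} there is therefore a marked sector $x$ with $x[l\rho]=a_{l\rho}$ for all $l$. It is unique, since $C^+$ is the smallest intersection of half-apartments containing all the $t_{l\rho}c_0$. Uniqueness in (F) now gives $x[\la]=a_\la$ for every $\la$.
\end{proof}

Identify $P^+$ with $\NN^n$. Let $\Lambda$ be the category with object set $A$ whose morphisms of degree $\la$ are the $\G$-orbits of pairs $(a,b)$ with $\delta(a,b)=t_\la$. Composition is given by $(a,b)(b,c)=(a,c)$. By (F) and freeness, $\Lambda$ is an $n$-graph in the sense of \cite{kp}. It has no sinks or sources, and finitely many morphisms of each degree. By Lemma \ref{sectors} its infinite paths are the $\G$-orbits of marked sectors. Its groupoid is
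\[
\cG_\Lambda=\{(\G x,\la-\mu,\G y):\ \G\sigma^\la x=\G\sigma^\mu y\}.
\]

\begin{proposition}\label{groupoid}
The algebra $C^*(\Lambda)$ is a matrix algebra over $\cA(\G)$. The action of $\G$ on $\Om$ is amenable and has torsion free stabilizers. Moreover $H_k(\G;C(\Om,\ZZ))\cong\fH_k$ for all $k$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_d$ represent the orbits in $V$. Then $(i,\omega)\mapsto\G x_{v_i,\omega}$ is a homeomorphism of $\{1,\dots,d\}\times\Om$ onto the path space. Given $i,j,\g,\omega$, choose $\la,\mu$ with
\begin{equation}\label{lag}
\sigma^\la x_{v_i,\g\omega}=\g\,\sigma^\mu x_{v_j,\omega},
\end{equation}
and send $((i,j),(\g,\omega))$ to $(\G x_{v_i,\g\omega},\la-\mu,\G x_{v_j,\omega})$. This is a homomorphism from the product of the full equivalence relation on $d$ points with $\G\ltimes\Om$ onto $\cG_\Lambda$. It is injective because $\G$ acts freely on marked sectors.

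The two sides of \eqref{lag} represent the same boundary point, so they are equal as soon as their base chambers are equal. Thus \eqref{lag} is an open condition on $\omega$, and the homomorphism is continuous. Both groupoids are \'etale and the map is a homeomorphism on units, so it is an isomorphism of topological groupoids.

The groupoid $\cG_\Lambda$ is amenable, its $C^*$-algebra is $C^*(\Lambda)$ \cite{kp}, and its isotropy groups embed in $\ZZ^n$. Finally, the homology of the groupoid of a row finite $n$-graph without sources is that of the Koszul complex of its transition matrices, and homology is invariant under equivalence of groupoids \cite{fkps}.
\end{proof}

\section{The ranks of the homology groups}\label{ranks}

Give $\RR^A$ its standard inner product. Let $s\in S$, and call two marked chambers \emph{$s$-equivalent} if they agree on the face of $c_0$ fixed by $s$; this means that $\delta(a,b)\in\{1,s\}$. By thickness each class has at least three members. They lie in distinct $\G$-orbits, since an element taking one to another fixes a vertex. It follows that $I+M_s$ is block diagonal, each block being a matrix of ones of size at least three. So $M_s$ is symmetric, and each of its eigenvalues is either $-1$ or at least $2$. Consequently
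\begin{equation}\label{expand}
\|M_sf\|\ge\|f\|,\quad\text{with equality only if }M_sf=-f .
\end{equation}
For $\pi\in\Pi$ the matrix $M_\pi$ is a permutation matrix. Hence $\|M_wf\|\ge\|f\|$ for every $w\in\hW$.

Put $\nu=|\Pi|\rho$, so that $t_\nu\in W$, and fix a reduced expression
\begin{equation}\label{word}
t_\nu=s_1s_2\cdots s_l .
\end{equation}
Every element of $S$ occurs in it. Indeed $t_\nu$ has infinite order in each irreducible factor of $W$, whereas a proper standard parabolic subgroup of such a factor is finite.

\begin{lemma}\label{fixed}
The space $\cF=\{f\in\RR^A:M_jf=f\text{ for all }j\}$ has dimension $\beta$.
\end{lemma}

\begin{proof}
Let $\det w=\pm1$ be the determinant of the linear part of $w$. We claim that
\begin{equation}\label{sign}
\cF=\{f:\ M_wf=(\det w)f\text{ for all }w\in\hW\}.
\end{equation}
The right side is obviously contained in $\cF$. Conversely, let $f\in\cF$. Then $M_{s_l}\cdots M_{s_1}f=f$, and by \eqref{expand} no factor can increase the norm. So $M_{s_1}f=-f$, then $M_{s_2}f=-f$, and so on. Thus $M_wf=(\det w)f$ for $w\in W$. Given $\pi\in\Pi$, choose $\la\in P^+$ and $w\in W$ with $t_\la=w\pi$. Then $f=M_\pi M_wf=(\det w)M_\pi f$ and $\det w=\det\pi$. This proves \eqref{sign}.

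Regard $f\in\RR^A$ as an invariant function on marked chambers, and fix an orientation of $c_0$. Each marked chamber $a$ orients the underlying chamber of $\cB$. The conditions in \eqref{sign} for $w\in\Pi$ say that $f(a)$ times this oriented chamber is independent of the marking. So $f$ defines an invariant, locally finite $n$-chain. The conditions for $w\in S$ say that $f$ sums to zero over each $s$-equivalence class, that is, that the chain is a cycle. Since $\G$ acts properly and cocompactly on the contractible $n$-dimensional complex $\cB$, the space of invariant real $n$-cycles is isomorphic to $H_n(\G;\RR)$.
\end{proof}

\begin{proposition}\label{rank}
The group $\fH_k$ has rank $\binom nk\beta$.
\end{proposition}

\begin{proof}
Each $M_j$ is invertible on $\RR^A$ and its inverse is a contraction. If $f=(I-M_j)g$ and $M_jf=f$, then $M_j^{-l}g=g+lf$ for all $l\ge0$, which forces $f=0$. Hence $\RR^A$ is the direct sum of the kernel and the image of $I-M_j$.

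The $M_j$ commute, so these decompositions have a common invariant refinement. One summand is $\cF$, on which the Koszul differential is zero. On each of the others some $I-M_j$ is invertible, and the Koszul complex is acyclic. Therefore $\fH_k\otimes\RR\cong\bigwedge^k\RR^n\otimes\cF$.
\end{proof}

\section{K-theory at large primes}\label{large}

We replace $\cA(\G)$ by a commutative algebra with the same K-theory, so that classical homotopy theory can be applied.

The type preserving subgroup $\G_0$ of $\G$ is normal, has finite index, and acts freely on $\cB$. After subdivision, $\G_0\backslash\cB$ is a finite simplicial complex with an action of $\G/\G_0$. Embed it equivariantly in a permutation representation $\CC^m$, and let $N$ be an invariant open regular neighbourhood. The universal cover $\tN$ is a complex manifold on which $\G$ acts properly and holomorphically. It retracts equivariantly by deformation onto the CAT(0) space $\cB$, so it is a classifying space for proper actions of $\G$. Stabilizers in $\tN$ are finite and stabilizers in $\Om$ are torsion free. Hence $\G$ acts freely and properly on $\tN\times\Om$. Put
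\[
Y=\G\backslash(\tN\times\Om).
\]
This is a locally compact, second countable space of dimension $2m$. A subscript $c$ will denote compact supports, and cohomology is \v Cech cohomology.

\begin{lemma}\label{model}
There are isomorphisms $K_i(\cA(\G))\cong K_c^{-i}(Y)$ and $\fH_k\cong H_c^{2m-k}(Y;\ZZ)$. Under them the edge homomorphism $H^{2m}_c(Y;\ZZ)\to K^0_c(Y)$ becomes the map $C(\Om,\ZZ)_\G\to K_0(\cA(\G))$ induced by the inclusion of $C(\Om)$.
\end{lemma}

\begin{proof}
For any $\G$-algebra $B$, Kasparov's Poincar\'e duality for the manifold $\tN$ identifies $K_*((C_0(\tN)\otimes B)\rtimes\G)$ with the domain of the Baum-Connes assembly map with coefficients in $B$. The assembly map is then induced by the Dolbeault class in $KK^\G(C_0(\tN),\CC)$ \cite{ka,em}. For $B=C(\Om)$ it is an isomorphism, because the action is amenable \cite{tu}. Since $C_0(\tN\times\Om)\rtimes\G$ is Morita equivalent to $C_0(Y)$, the first isomorphism follows.

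The manifold $\tN$ is contractible and invariantly oriented. So $H^j_c(\tN\times\Om;\ZZ)$ is the module $C(\Om,\ZZ)$ for $j=2m$, and is zero otherwise. The spectral sequence of the covering,
\[
H_k(\G;H_c^j(\tN\times\Om;\ZZ))\Longrightarrow H_c^{j-k}(Y;\ZZ),
\]
together with Proposition \ref{groupoid}, gives the second isomorphism.

Finally, let $U\subset\tN$ be an open ball disjoint from its translates. Both maps in the last assertion are induced by the open inclusion $U\times\Om\subset Y$, since the Dolbeault class restricts on $U$ to the inverse of the Bott element.
\end{proof}

\begin{proposition}\label{local}
The groups $K_i(\cA(\G))$ are finitely generated. If $n\le2p-2$ then \eqref{HK} holds, and the natural map $(\fH_0)_{(p)}\to K_0(\cA(\G))_{(p)}$ is split injective.
\end{proposition}

\begin{proof}
The one point compactification of $Y$ is an inverse limit of finite complexes of dimension at most $2m$. Every cohomology theory therefore extends to it by continuity, with a convergent Atiyah-Hirzebruch spectral sequence. The groups $H_c^j(Y;\ZZ)$ are finitely generated and vanish unless $2m-n\le j\le2m$. This proves the first assertion.

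By Adams' splitting \cite[Lecture 4]{ad},
\[
K^i_c(Y)_{(p)}\cong\bigoplus_{l=0}^{p-2}L_c^{i+2l}(Y),
\]
where $L$ is a cohomology theory whose coefficient groups are $\ZZ_{(p)}$ in degrees divisible by $2p-2$, and zero in other degrees. A nonzero differential in the spectral sequence for $L$ must raise cohomological degree by at least $2p-1>n$. So there is none, and $L^j_c(Y)$ has a filtration whose quotients are the groups $H_c^{j'}(Y;\ZZ)_{(p)}$ with $j'\equiv j\pmod{2p-2}$.

At most one of these quotients is nonzero, except when $n=2p-2$ and $j\equiv2m\pmod{2p-2}$. In that case there is an exact sequence
\[
0\longrightarrow(\fH_0)_{(p)}\longrightarrow L^j_c(Y)\longrightarrow(\fH_n)_{(p)}\longrightarrow0,
\]
which splits because $\fH_n$ is free. The remaining assertions follow.
\end{proof}

This proves Theorem \ref{main}(b). Taking $p$ large and applying Proposition \ref{rank} gives Theorem \ref{main}(a). In dimension three, where only the prime $2$ is excluded, one can say more.

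\begin{proposition}\label{three}
If $n=3$ and $\G$ is torsion free, then $K_1(\cA(\G))\cong\fH_1\oplus\fH_3$, and there is an exact sequence
\[
0\longrightarrow\fH_0\longrightarrow K_0(\cA(\G))\longrightarrow\fH_2\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
The only possible differential in the spectral sequence for $K^*_c(Y)$ is $d_3:\fH_3\to\fH_0$. The proper map $Y\to\G\backslash\tN$ induces on cohomology the maps $H_k(\G;\ZZ)\to\fH_k$ given by the constant functions. Now $\G$ has a three dimensional classifying space and $C(\Om,\ZZ)/\ZZ$ is torsion free. So for $k=3$ this map is injective with torsion free cokernel. By Proposition \ref{rank} it is an isomorphism.

By naturality, $d_3$ factors through the corresponding differential $H_3(\G;\ZZ)\to H_0(\G;\ZZ)=\ZZ$ for $\G\backslash\tN$. That differential has torsion image, so it is zero. The extension for $K_1$ splits since $\fH_3$ is free.
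\end{proof}

\section{Duality}\label{duality}

We use the following theorem of Popescu and Zacharias \cite{pz}. Let $\Lambda'$ be an $n$-graph with no sinks or sources and with finitely many morphisms of each degree. Suppose that $\Lambda'$ and its opposite are aperiodic. Then their $C^*$-algebras are Poincar\'e dual in dimension $n$; in particular
\begin{equation}\label{PZ}
K_i(C^*(\Lambda'))\cong K^{i+n}(C^*(\Lambda'^{\,\rm op})).
\end{equation}
Aperiodicity is equivalent to topological freeness of the path groupoid \cite{kp}.

\begin{lemma}\label{simple}
The action of $\G$ on $\Om$ is topologically free, and $\Lambda$ is strongly connected. In particular $\cA(\G)$ is simple.
\end{lemma}

\begin{proof}
Suppose that $\g\ne1$ fixes a nonempty open set pointwise. Since \eqref{lag} is an open condition, there are $\la,\mu\in P^+$ and a marked chamber $a$ such that $x[\la]=\g x[\mu]$ for every marked sector $x$ with $x[0]=a$. By freeness $\la\ne\mu$. Replacing $\g$ by $\g^{-1}$ if necessary, assume that $\alpha_j(\la)>\alpha_j(\mu)$ for some $j$. The wall $\alpha_j=\alpha_j(\la)$ separates $t_\la c_0$ from both $c_0$ and $t_\mu c_0$. In a thick building every half-apartment is the intersection of two apartments. So we can change $x[\la]$ while keeping $x[0]$ and $x[\mu]$ fixed, which is a contradiction.

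Now let $D\subset A$ be a nonempty set such that each $M_j$ preserves $\RR^D$. We must show that $D=A$. Let $Q_s$ be obtained from $M_s$ by dividing each block by its row sum. It is symmetric and doubly stochastic, and its eigenvalues other than $1$ have modulus at most $1/2$. In the notation of \eqref{word}, the doubly stochastic matrix $Q_{s_l}\cdots Q_{s_1}$ preserves $\RR^D$, so it fixes the characteristic function of $D$. Comparing norms, we see that every $Q_s$ fixes this function. Thus $D$ is a union of $s$-equivalence classes for each $s$. Since $\cB$ is gallery connected and every coset of $W$ in $\hW$ contains some $t_\la$ with $\la\in P^+$, it follows that $D=A$. Simplicity follows from \cite{kp}.
\end{proof}

To compare a graph with its opposite we pass from chambers to tiles. The argument extends the reflection of tiles in \cite[Lemma 5.1]{rs}.

\begin{lemma}\label{tiles}
There is an $n$-graph $\Lambda'$, without sinks or sources and finite in each degree, which has groupoid $\cG_\Lambda$ and is isomorphic to its opposite after a permutation of the coordinates of $\NN^n$.
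\end{lemma}

\begin{proof}
Let $w_0$ be the longest element of $W_0$. Put $u=t_\rho w_0$ and $\la^*=-w_0\la$. The map $\la\mapsto\la^*$ permutes the $\la_j$, and
\[
u^2=1,\qquad t_\la u=ut_{-\la^*},\qquad t_\rho=uw_0 .
\]
For $\la\in P^+$, counting walls gives $|t_\la u|=\sum_{\alpha>0}(\alpha(\la+\rho)-1)$. Hence lengths add in each of the products $t_\la\cdot u$, $u\cdot t_{-\la^*}$ and $u\cdot w_0$.

The objects of $\Lambda'$ are the orbits of \emph{tiles}, that is, of pairs at distance $u$. The morphisms of degree $\la$ are the orbits of pairs $(a,b)$ with $\delta(a,b)=t_\la u$. By (F), the two factorizations of $t_\la u$ determine an initial tile $(a,a')$ and a final tile $(b',b)$. If $(b',c)$ has degree $\mu$ and initial tile $(b',b)$, define the composite to be $(a,c)$. Applying (F) to $t_{\la+\mu}u=t_\la\cdot u\cdot t_{-\mu^*}$ shows that this is well defined and that factorization is unique. Since $(t_\la u)^{-1}=t_{\la^*}u$, the reversal $(a,b)\mapsto(b,a)$ is the required isomorphism with the opposite graph.

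A marked sector $x$ gives an infinite path with tiles $(x[t_\la],x[t_\la u])$. Conversely, lift an infinite path to tiles $(a_\la,b_\la)$. The $a_\la$ form a marked sector, by Lemma \ref{sectors}. The chamber $b_\la$ is the one between $a_\la$ and $a_{\la+\rho}$ given by the factorization $t_\rho=u\cdot w_0$. So $\Lambda'$ and $\Lambda$ have the same path space and the same shifts, and hence the same groupoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By Lemmas \ref{simple} and \ref{tiles}, \eqref{PZ} applies and gives $K_i(\cA(\G))\cong K^{i+n}(\cA(\G))$. The algebra $\cA(\G)$ satisfies the Universal Coefficient Theorem \cite{tu} and has finitely generated K-theory. Therefore the torsion subgroup of $K^j$ is isomorphic to that of $K_{j+1}$. For even $n$ it follows that $K_0$ and $K_1$ have isomorphic torsion subgroups. Their ranks are given by part (a).
\end{proof}

\section{K-theory at small primes}\label{small}

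Fix a prime $p$. Complex K-theory with coefficients in $\ZZ/p$ takes values in $\FF_p$-vector spaces. Put
\[
\kappa(\G)=\dim K_*(\cA(\G);\ZZ/p),\qquad\eta(\G)=\dim H_*(\G;C(\Om,\FF_p)),
\]
where the dimensions are summed over all degrees. If \eqref{HK} holds for both values of $i$, then $\kappa(\G)=\eta(\G)$ by the universal coefficient sequences. We shall construct a group with $\kappa(\G)<\eta(\G)$. The underlying idea is that homology sees only the dimension of a permutation representation, whereas K-theory sees the associated flat bundle.

\begin{lemma}\label{base}
There are a group $\D$, acting freely and cocompactly on a product $\cB'$ of $2p-2$ regular trees and preserving the factors, and a surjection $\theta:\D\to\ZZ/p$, with the following properties.
\begin{enumerate}
\item[(i)] The Bockstein $y\in H^2(\D;\FF_p)$ of $\theta$ satisfies $y^{p-1}\ne0$.
\item[(ii)] If $\Om'$ is the boundary of $\cB'$, there is a $\D$-invariant homomorphism $C(\Om',\ZZ)\to\ZZ/p$ which sends $\id$ to $1$.
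\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the oriented graph with two vertices $z_0,z_1$, one loop at each of them, and $p$ edges from $z_0$ to $z_1$. Let $\phi$ be the automorphism which permutes these $p$ edges cyclically and fixes everything else. Put
\[
\D_1=\pi_1(Z,z_0)\rtimes F_{p+1},
\]
where each generator of the free group $F_{p+1}$ acts by $\phi$. Then $\D_1$ acts freely and cocompactly on the product of the universal cover of $Z$ with the Cayley tree of $F_{p+1}$. These trees have degrees $p+2$ and $2p+2$.

As a $\langle\phi\rangle$-module, $H_1(Z;\ZZ)$ is the sum of $\ZZ^2$ and the augmentation ideal of $\ZZ[\ZZ/p]$. The coinvariants of that ideal are $\ZZ/p$, so $H_1(\D_1;\ZZ)\cong\ZZ^{p+3}\oplus\ZZ/p$. The projection $\theta_1:\D_1\to\ZZ/p$ does not lift to $\ZZ/p^2$. Hence its Bockstein $y_1$ is nonzero, while $y_1^2=0$ for dimensional reasons. Let $\D=\D_1^{p-1}$, and let $\theta$ be the sum of the copies of $\theta_1$. Then
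\[
y^{p-1}=(p-1)!\;y_1\times\dots\times y_1\ne0 .
\]

Each of the $2p-2$ trees has a $\D$-invariant orientation in which the number of edges leaving any vertex is $1$ or $p+1$. For a directed edge $e$ of such a tree, give the set of ends beyond $e$ mass $1$ if $e$ agrees with the orientation, and mass $0$ otherwise. Modulo $p$, the masses of the edges which continue $e$ add up to $1$ minus the mass of the reverse of $e$, which is the mass of $e$. So we have a finitely additive, invariant, $\ZZ/p$-valued measure of total mass $1$ on the clopen sets of ends. The product of these measures proves (ii).
\end{proof}

Through $\theta$, a representation of $\ZZ/p$ defines an element of $KK^\D(\CC,\CC)$. It therefore acts on $K_*(B\rtimes\D;\ZZ/p)$, naturally in the $\D$-algebra $B$.

\begin{lemma}\label{regular}
The regular representation $R$ of $\ZZ/p$ acts on $K_*(\cA(\D);\ZZ/p)$ as a nonzero operator.
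\end{lemma}

\begin{proof}
The space $B\D=\D\backslash\cB'$ is a finite complex of dimension $2p-2$. The assembly map, followed by the inclusion of the scalars in $C(\Om')$, gives a homomorphism
\[
K_0(B\D;\ZZ/p)\longrightarrow K_0(\cA(\D);\ZZ/p).
\]
It sends the class $[{\rm pt}]$ of a point to $[\id]$, and it carries cap product with the flat bundle defined by $R$ to the action of $R$. By Lemma \ref{base}(ii) and the split injectivity in Proposition \ref{local}, $[\id]$ is not divisible by $p$ in $K_0(\cA(\D))$. So it is nonzero with coefficients in $\ZZ/p$. It suffices to find $z\in K_0(B\D;\ZZ/p)$ with $R\cap z=[{\rm pt}]$.

Let $\ell$ be a flat line bundle, defined by a character of $\ZZ/p$, whose first Chern class reduces to $y$. Put $\xi=\ell-1$. Then
\[
R=\sum_{j=0}^{p-1}(1+\xi)^j\equiv\xi^{p-1}\pmod p .
\]
The class $\xi^{p-1}$ lies in filtration $2p-2$, with leading term $c_1(\ell)^{p-1}$. Therefore $R\cap z=\langle y^{p-1},\bar z\rangle[{\rm pt}]$, where $\bar z\in H_{2p-2}(B\D;\FF_p)$ is the image of $z$ under the edge homomorphism. That homomorphism is onto, since by Adams' splitting the differentials have length at least $2p-1$. Lemma \ref{base}(i) now supplies $z$.
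\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $X$ be the $\ZZ/p$-set consisting of one free orbit and one fixed point. Let $F$ be the free group on $X$, and let $\cT$ be its Cayley tree. Through $\theta$, the group $\D$ permutes $X$. The torsion free group $\G=F\rtimes\D$ acts freely and cocompactly on $\cT\times\cB'$, a product of $2p-1$ regular trees. The action preserves the factors, so it is type rotating. The boundary is $\Om=\partial\cT\times\Om'$.

For a finite $\ZZ/p$-set $X'$ define
\[
h(X')=K_*\bigl(C(X'\times\Om')\rtimes\D;\ZZ/p\bigr),\qquad h'(X')=H_*\bigl(\D;C(X'\times\Om',\FF_p)\bigr).
\]
In both theories an invariant relation between two such sets induces a linear map, and a disjoint union of relations induces the sum of the maps. By imprimitivity and Shapiro's lemma,
\[
\dim h(X)=\kappa(\D)+\kappa(\ker\theta),\qquad\dim h'(X)=\eta(\D)+\eta(\ker\theta).
\]
Since $\cB'$ has dimension $2p-2$, Theorem \ref{main}(b) gives
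\begin{equation}\label{equal}
\dim h(X)=\dim h'(X),\qquad\dim h({\rm pt})=\dim h'({\rm pt}).
\end{equation}

Let $M$ be the relation $x'\ne x^{-1}$ on $X^\pm=X\sqcup X^{-1}$. The algebra $\cO=C(\partial\cT)\rtimes F$ is the Cuntz-Krieger algebra of $M$ \cite{sp}, and $\ZZ/p$ permutes its generators. In its Toeplitz extension, both the ideal and the Toeplitz algebra are $KK^{\ZZ/p}$-equivalent to $C(X^\pm)$, and the inclusion corresponds to $I-M$ \cite[Section 4]{pi}. Tensor this extension with $C(\Om')$ and take crossed products by $\D$. Since $\cA(\G)=(\cO\otimes C(\Om'))\rtimes\D$, we obtain an exact sequence
\[
\cdots\longrightarrow h(X^\pm)\xrightarrow{\,I-M\,}h(X^\pm)\longrightarrow K_*(\cA(\G);\ZZ/p)\longrightarrow\cdots .
\]

There is a sequence of the same form for $h'$ and $H_*(\G;C(\Om,\FF_p))$. To see this, let $\vec E$ be the set of directed edges of $\cT$, and use the resolution
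\[
0\longrightarrow\ZZ[\vec E]\longrightarrow\ZZ[\vec E]\longrightarrow C(\partial\cT,\ZZ)\longrightarrow0 .
\]
Its first map subtracts from an edge the sum of its continuations, and its second map sends an edge to the characteristic function of the ends beyond it. The $\G$-module $\ZZ[\vec E]$ is induced from the $\D$-module $\ZZ[X^\pm]$. Tensoring with $C(\Om',\FF_p)$ and applying Shapiro's lemma gives the sequence.

Thus $\kappa(\G)$ and $\eta(\G)$ are twice the dimension of $\ker(I-M)$ in the respective theories. Let $\tau:h(X)\to h({\rm pt})$ and $\iota:h({\rm pt})\to h(X)$ be induced by the full relations, and likewise for $h'$. Then $\iota\tau$ is induced by the full relation on $X$. On $h(X^\pm)=h(X)\oplus h(X)$, and similarly for $h'$, we have
\[
I-M=\begin{pmatrix}I-\iota\tau&I-\iota\tau\\ I-\iota\tau&I-\iota\tau\end{pmatrix}.
\]
Also $\ker(I-\iota\tau)\cong\ker(I-\tau\iota)$. On $h'({\rm pt})$ the map $\tau\iota$ is multiplication by $|X|=p+1$, which is the identity. On $h({\rm pt})$ it is the action of the permutation representation $\CC^X=1+R$. Hence
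\begin{align*}
\eta(\G)&=2\dim h'(X)+2\dim h'({\rm pt}),\\
\kappa(\G)&=2\dim h(X)+2\dim\ker\bigl(R:h({\rm pt})\to h({\rm pt})\bigr).
\end{align*}
By \eqref{equal} and Lemma \ref{regular}, $\kappa(\G)<\eta(\G)$. This proves the theorem for $n=2p-1$.

For the free group $F_2$ acting on its Cayley tree, each of $K_0$, $K_1$, $\fH_0$, $\fH_1$ is $\ZZ^2$. By the K\"unneth formula, replacing $\G$ by $\G\times F_2$ multiplies both $\kappa$ and $\eta$ by $4$. This gives all larger values of $n$.
\end{proof}

\begin{remark}
For $p=2$ the group $\G$ acts on a product of trees of degrees $4$, $6$ and $6$. The exact sequence of Proposition \ref{three} does not split in this case. The corresponding $\Lambda$ is a finite, strongly connected, aperiodic $3$-graph whose groupoid does not satisfy the HK conjecture.
\end{remark}

\section{The class of the identity in K-theory}\label{identity}

Suppose now that $\cB$ has type $\tA_2$ and order $q$, and that $\G$ has $v$ orbits of vertices. Let $k$ be the order of $[\id]$ in $K_0(\cA(\G))$. The Euler characteristic of $\G$, with each orbit of cells weighted by the reciprocal of the order of its stabilizer, is
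\[
\chi=\tfrac13\,v\,(q-1)^2(q+1).
\]
For torsion free lattices it is known that $k$ divides $\chi$ \cite{r3}.

If $v=1$ then $\G$ is called an $\tA_2$ group. In that case $k$ is a multiple of $(q-1)/\gcd(q-1,3)$, and equality was conjectured \cite[Proposition 8.3, Remark 8.4]{rs}. The conjecture was verified by computer for $q=2,3$ \cite{rs}. It was proved for groups of Tits type and some related groups when $q\not\equiv1\pmod3$ \cite{vd,kir}. The linear relations used below are those of \cite{kir}; the new ingredient is a quadratic identity among them.

\begin{theorem}\label{order}
The integer $3\chi$ is divisible by $k^2$, and by $2k^2$ if $k$ is even. If $\G$ is torsion free then $k^2$ divides $\chi$.
\end{theorem}

\begin{proof}
The directed edges considered here are the images of the segment $[0,\la_1]$ under charts. For such an edge $e$, with initial vertex $u$, let $\Om(e)$ be the set of $\omega$ such that $x_{u,\omega}$ maps $[0,\la_1]$ onto $e$. Write $e\to e'$ if $e$ and $e'$ are consecutive sides of a chamber. For each chamber $t$, edge $e$ and vertex $u$ there are partitions
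\begin{equation}\label{partitions}
\Om=\bigsqcup_{e'\subset t}\Om(e')=\Om(e)\sqcup\bigsqcup_{e\to e'}\Om(e')=\bigsqcup_{e'\text{ leaves }u}\Om(e').
\end{equation}
Indeed, given $\omega$, choose an apartment containing the given simplex and a sector which represents $\omega$. Its edges have three possible directions, and $\omega\in\Om(e')$ exactly when $e'$ has one particular direction. The three sides of a chamber have different directions. Two successive edges have different directions precisely when they are sides of a chamber. This proves \eqref{partitions}.

By Proposition \ref{local}, $k$ is also the order of the class of $\id$ in $C(\Om,\ZZ)_\G$, and it is finite by \cite{r3}. (The argument below also proves finiteness, since otherwise it would apply with every positive integer in place of $k$.) Choose a homomorphism from $C(\Om,\ZZ)_\G$ to $\QQ/\ZZ$ which sends $\id$ to $1/k$. Let $f(e)\in\QQ$ be a lift, depending only on the orbit of $e$, of its value on the characteristic function of $\Om(e)$. Put
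\[
a(t)=\sum_{e\subset t}f(e),\qquad b(e)=f(e)+\sum_{e\to e'}f(e'),\qquad c(u)=\sum_{e\text{ leaves }u}f(e).
\]
By \eqref{partitions}, each of these numbers is congruent to $1/k$ modulo $\ZZ$.

For a function $g$ on $\QQ$ define
\[
J(g)=\sum_t\frac{g(a(t))}{|\G_t|}-\sum_eg(b(e))+\sum_ug(c(u)),
\]
where the sums are over $\G$-orbits. The stabilizer $\G_t$ has order $1$ or $3$. Clearly $J(1)=\chi$. Each edge lies on $q+1$ chambers, so
\[
J(x)=\bigl((q+1)-(q+2)+1\bigr)\sum_ef(e)=0 .
\]
Put $\Sigma_1=\sum_ef(e)^2$ and $\Sigma_2=\sum_e\sum_{e\to e'}f(e)f(e')$. Then
\[
\sum_t\frac{a(t)^2}{|\G_t|}=(q+1)\Sigma_1+2\Sigma_2 .
\]
The edges leaving and entering a vertex are the points and lines of a projective plane of order $q$, with $\to$ as incidence. Each point lies on $q+1$ lines, and two distinct points lie on exactly one. Hence
\[
\sum_eb(e)^2=\Sigma_1+2\Sigma_2+\Bigl(q\Sigma_1+\sum_uc(u)^2\Bigr).
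\]
It follows that $J(x^2)=0$. Consequently
\[
J\bigl((x-1/k)^2\bigr)=\chi/k^2,\qquad J(x-1/k)=-\chi/k .
\]

Only integer values of $x-1/k$ occur in these sums. So $3\chi/k^2$ is an integer, and so is $\chi/k^2$ if all the $\G_t$ are trivial. An integer is congruent to its square modulo $2$, so $3\chi/k^2\equiv3\chi/k\pmod2$. If $k$ is even then $3\chi/k=k\cdot3\chi/k^2$ is even, and the proof is complete.
\end{proof}

\begin{corollary}
Let $\G$ be an $\tA_2$ group. Suppose that $q+1$ is divisible neither by $8$ nor by the square of an odd prime. If $q\equiv1\pmod3$, suppose also that $\G$ is torsion free. Then $[\id]$ has order exactly $(q-1)/\gcd(q-1,3)$.
\end{corollary}

\begin{proof}
Here $3\chi=(q-1)^2(q+1)$. Comparing the exponents of each prime in Theorem \ref{order} shows that $k$ divides $q-1$. If $q\equiv1\pmod3$ then $k^2$ divides $\chi$, so $k$ divides $(q-1)/3$. The lower bound is \cite[Proposition 8.3]{rs}.
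\end{proof}

\begin{remark}
Theorem \ref{order} does not settle the conjecture in general. For example, if $q=7$ and $\G$ is a torsion free $\tA_2$ group, it leaves the two possibilities $k=2$ and $k=4$.
\end{remark}

\end{document}
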